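\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, enumerate}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\MF}{\mathcal{MF}}
\newcommand{\Mbar}{\overline{\mathcal{M}}_{g,n}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\tV}{\widetilde V}
\newcommand{\tN}{\widetilde N}

\title{A short proof that the boundary of a totally geodesic subvariety of moduli space is totally geodesic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

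\begin{abstract}
Let $N\subset\M_{g,n}$ be a subvariety that is totally geodesic for the Teichm\"uller metric. Benirschke--Dozier--Rached and Arana-Herrera--Wright showed that the boundary of $N$ in each Deligne--Mumford stratum is totally geodesic, and is a product of pieces that project isometrically to their factors. We give a short proof using classical Teichm\"uller theory and complex analysis. The main step is to average limits of Teichm\"uller discs over the argument of the degeneration parameter. No theorem on $GL^+(2,\R)$-orbit closures or their boundaries is used.
\end{abstract}

\section{Introduction}

This paper gives a new proof of the theorem of Benirschke, Dozier and Rached \cite{BDR} on the Deligne--Mumford boundary of a totally geodesic subvariety of moduli space. The same argument yields their description of the prime factors of the boundary.

The tools are Beltrami differentials, measured foliations, and the cotangent bundle of moduli space in plumbing coordinates. The results on Teichm\"uller theory that we quote are standard, and none of them concerns totally geodesic subvarieties.

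\subsection{Main results}

Write $\T_{g,n}$ and $\M_{g,n}$ for the Teichm\"uller and moduli spaces of genus $g$ surfaces with $n$ marked points. A boundary stratum $\Delta_\Gamma$ of the Deligne--Mumford compactification $\Mbar$ is a finite quotient of a product $\prod_{j=1}^k\M_{g_j,n_j}$, called its \emph{product cover}. It is therefore a quotient of $\T:=\prod_{j=1}^k\T_{g_j,n_j}$. We write points of $\T$ as $X=(X^1,\dots,X^k)$.

\begin{defn}
A \emph{geodesic} in $\T$ is a map $\R\to\T$ each of whose coordinates is a Teichm\"uller geodesic run at constant speed. The speeds may differ, and some may be zero, so that any two points lie on a geodesic. The geodesic is \emph{single-speed} if all the speeds agree.

A subset of $\T$ is \emph{totally geodesic} if it contains the geodesic through any two of its points. A \emph{lift} of an algebraic subvariety of $\Delta_\Gamma$ is an irreducible analytic component of its preimage in $\T$. The subvariety is \emph{totally geodesic} if all its lifts are. The case $k=1$ gives the corresponding notions for $\M_{g,n}$.
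\end{defn}

\begin{thm}[{\cite{BDR}; see also \cite{AW}}]\label{thm:main}
Let $N\subset\M_{g,n}$ be a totally geodesic algebraic subvariety, and let $\Delta_\Gamma$ be a boundary stratum. Then every irreducible component $V$ of $\partial N\cap\Delta_\Gamma$ is a totally geodesic subvariety of $\Delta_\Gamma$.
\end{thm}

Neither $N$ nor $V$ is assumed to be smooth.

\subsection{Structure of the prime factors}

For $S\subset\{1,\dots,k\}$, let $\pi_S$ be the projection to the factors indexed by $S$, and put $\T_S=\pi_S\T$. A subset of a product is \emph{prime} if it is not a product along any partition of the factors into two non-empty sets. Theorem~\ref{thm:main} will follow from a more precise statement.

\begin{thm}[{\cite{BDR,AW}}]\label{thm:struc}
Let $V$ be as in Theorem~\ref{thm:main}, and let $\tV$ be a lift of $V$. There is a partition $\{1,\dots,k\}=C_1\sqcup\dots\sqcup C_h$ such that
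\[
\tV=\tV_1\times\dots\times\tV_h,\qquad \tV_a\subset\T_{C_a},
\]
and any two points of $\tV_a$ lie on a single-speed geodesic contained in $\tV_a$. The image of $\tV$ in the product cover is a product of prime subvarieties $V_a$, and $\tV_a$ is a lift of $V_a$.
\end{thm}

Thus for $X,Y\in\tV_a$ the Teichm\"uller distance $d_T(X^j,Y^j)$ is the same for all $j\in C_a$. So the projection of $\tV_a$ to each factor is injective, and is isometric for each of the normalized $L^p$ product metrics of \cite{BDR}.

\subsection{Context}

Totally geodesic subvarieties of dimension one are Teichm\"uller curves. In higher dimensions there are covering constructions and a few exceptional surfaces \cite{MMW,EMMW}, and each moduli space contains only finitely many examples \cite{Wri}. Jia \cite{Jia} has recently shown that only covering constructions occur in dimension at least three; see also \cite{Con} for the classification problem.

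We know of two earlier proofs of the boundary theorem. Both begin with the set $QN$ of quadratic differentials that generate Teichm\"uller discs in $N$. Both use that $QN$ is algebraic, by the theorems of Eskin--Mirzakhani--Mohammadi \cite{EMM} and Filip \cite{Fil}. The proof in \cite{BDR} then uses the multi-scale compactification and its real blow-up \cite{BCGGM}, Benirschke's theorem on boundaries of linear subvarieties \cite{Ben23}, and Chen and Wright's theorem on ratios of areas \cite{CW}. The proof in \cite{AW} uses cylinder deformations and the coarse geometry of Teichm\"uller geodesics. It also shows, for smooth lifts of $N$, that the boundary in each stratum of augmented Teichm\"uller space is smooth and connected. We do not reprove that refinement.

The proof below uses none of these results, but several of its steps have precedents.
\begin{itemize}
\item That $QN$ is a holomorphic vector bundle is due to Benirschke and Serv\'an \cite[Proposition 3.1]{BS}; see also \cite[Proposition 2.1]{Ben24}. Their proof relies on the theory of orbit closures. We give a direct one.
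\item The families of Lemma~\ref{lem:arc} come from \cite{BDR}. So does the idea of showing that $\bar q/|q|$ is tangent to the boundary when $q$ is a limit of elements of $QN$, which is deduced there from \cite{Ben23}.
\item Hu, Li, Zhang and Zuo \cite[Section 3.1]{HLZZ} extend least-area differentials across the boundary by a collar estimate. Proposition~\ref{prop:onto} is a variant of their argument.
\item Invariance of domain is applied to exponential maps as in \cite{Wri,BDR}. The perturbation in Lemma~\ref{lem:support} is familiar from the study of contractive projections on $L^1$, which goes back to \cite{Dou}.
\end{itemize}
To our knowledge, the averaging argument of Proposition~\ref{prop:rotate} and the direct proof of Proposition~\ref{prop:hol} are new.

\subsection{Idea of the proof}

Approach a general point $X\in V$ along a holomorphic arc $X(z)$ in $N$, and let $q(z)\in QN$ be a holomorphic family of differentials over the arc. On the component $X^j$ we have $q(z)\sim z^{m_j}\psi^j$ for some $m_j\ge0$. The Teichm\"uller discs of $q(z)$ limit to holomorphic discs in $V$. The difficulty is that these discs may also move the components with $m_j>0$, where $\psi^j$ can have infinite area.

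The limit, however, depends on the direction of approach. Along the ray $\arg z=\theta$, the Beltrami differential $\overline{q(z)}/|q(z)|$ tends to $e^{-im_j\theta}\,\overline{\psi^j}/|\psi^j|$ on $X^j$. All these limits are tangent to $V$. Their average over $\theta$ vanishes on the components with $m_j>0$, and equals $\overline{q(0)}/|q(0)|$ on the others.

It then follows by linear algebra that $V$ splits as a product along the set of components where $q(0)\neq0$. On a prime factor, therefore, $q(0)$ vanishes on every component or on none. In the second case the limit disc projects to a single-speed Teichm\"uller disc, and a dimension count shows that these discs fill the factor.

\subsection{Outline of the paper}

\begin{itemize}
\item Section~\ref{sec:background} states the facts we need about Teichm\"uller space and $\Mbar$.
\item Section~\ref{sec:QN} shows that $QN$ is a holomorphic vector bundle. A reader willing to quote this known fact can skip its proof.
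\item Section~\ref{sec:limits} studies limits of $QN$ and contains the averaging argument.
\item Section~\ref{sec:proof} proves Theorems~\ref{thm:main} and~\ref{thm:struc}.
\end{itemize}

\section{Teichm\"uller geometry and differentials}\label{sec:background}

\subsection{Beltrami and quadratic differentials}

A reference for this subsection is \cite{Gar}. For $X\in\T_{g,n}$, let $Q(X)$ be the space of quadratic differentials that are holomorphic apart from at most simple poles at the marked points. Its norm is the area $\|q\|=\int_X|q|$. The pairing $\langle q,\mu\rangle=\int_Xq\mu$ with bounded Beltrami differentials identifies $Q(X)$ with $T^*_X\T_{g,n}$. We use the same letter for a Beltrami differential and for the tangent vector it represents.

If $\|\mu\|_\infty<1$, let $X_\mu$ be the surface obtained by solving the Beltrami equation. For $\|\mu\|_\infty\le 1$, the map $\lambda\mapsto X_{\lambda\mu}$ is holomorphic on the unit disc $\D$, with derivative $\mu$ at $0$. Put
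\[
b(q)=\bar q/|q|\quad(q\ne0),\qquad b(0)=0,\qquad\text{so that}\quad\langle q,b(q)\rangle=\|q\|.
\]
The \emph{Teichm\"uller disc} of $q\neq 0$ is $\lambda\mapsto X_{\lambda b(q)}$.

For $X\in\T$ we set $Q(X)=\bigoplus_jQ(X^j)$ and $\|q\|=\sum_j\|q^j\|$, and we define $b(q)$ and $X_\mu$ factor by factor. The \emph{support} of $q$ is $\{j:q^j\ne0\}$.

\subsection{The exponential map}

For $X\in\T_{g,n}$ define
\[
E_X:Q(X)\to\T_{g,n},\qquad E_X(q)=X_{\tanh(\|q\|)\,b(q)}.
\]
By Teichm\"uller's theorems, $E_X$ is a homeomorphism. It takes real lines through $0$ to the geodesics through $X$, and $d_T(X,E_X(q))=\|q\|$. The geodesic passing through two given points at times $0$ and $1$ depends continuously on those points \cite{Ear}.

\subsection{The quadratic Hodge bundle}\label{sec:hodge}

Each point of $\Delta_\Gamma$ has an orbifold chart $U$ in $\Mbar$ with coordinates $(s_p,t_l)$. The chart carries a holomorphic family of stable curves, given near the $l$-th node by $\zeta\zeta'=t_l$ with $|\zeta|,|\zeta'|<1$. The locus $U_0$ where all $t_l$ vanish is identified with an open subset of $\T$. The locus $U^*$ where no $t_l$ vanishes is locally identified with $\T_{g,n}$. We use two standard facts.

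\begin{enumerate}[(D1)]
\item The bundle of quadratic differentials over $U^*$ extends to a holomorphic vector bundle over $U$ with frame $ds_p,\ dt_l/t_l$. Its holomorphic sections are the holomorphic families of quadratic differentials that have at most simple poles at the marked points and have the form $f\,(d\zeta/\zeta)^2$ near each node, with $f$ holomorphic on the total space. Over $X\in U_0$, an element has finite area exactly when it has no double poles, and exactly when it is a combination of the $ds_p$. This identifies $Q(X)$ with $T_X^*U_0$ in the usual way. See \cite{Mas76,HK,Wol}.

\item Smooth curves $Y_m$ converge in $\Mbar$ to a stable curve $X$ if there are maps $Y_m\to X$ with the following properties. They collapse disjoint simple closed curves to the nodes, are homeomorphisms elsewhere, and respect the marked points. Their inverses have dilatation tending to $1$ on each compact set that avoids the nodes and marked points. See \cite{Bers,Abi}, and \cite{HK} or \cite[Section 3]{BCGGM} for the comparison of the various topologies.
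\end{enumerate}

Trivialize the family smoothly away from the nodes, respecting the marked points. Then a compact subset of the smooth part of $X\in U_0$ can be regarded as a subset of each nearby fiber.

\begin{lemma}\label{lem:beltrami}
Let $Y_m\in U^*$ converge to $X\in U_0$. Let $\mu_m$ and $\mu$ be Beltrami differentials on $Y_m$ and $X$ of norm at most $c<1$. Suppose that $\mu_m\to\mu$ locally uniformly off a finite set $P\subset X$ containing the nodes. Then $(Y_m)_{\mu_m}\to X_\mu$ in $\Mbar$.
\end{lemma}

\begin{proof}
Regard the trivializations as maps from compact subsets of $X_\mu\setminus P$ to $(Y_m)_{\mu_m}$. Their dilatations tend to $1$. Mark the smooth points of $P$ and their images, apply (D2), and then forget the added points.
\end{proof}

\section{The space $QN$}\label{sec:QN}

In this section $\tN\subset\T_{g,n}$ is a lift of $N$ of dimension $d\geq1$, and $M$ is its regular locus, a connected complex manifold. For $Y\in M$ put
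\[
Q_YN=\{q\in Q(Y): b(q)\in T_YM\},\qquad QN=\bigcup_{Y\in M}Q_YN .
\]
Each $Q_YN$ is invariant under complex scaling.

\subsection{Least-area extensions}

\begin{lemma}\label{lem:sigma}
\begin{enumerate}[(i)]
\item Every $\xi\in T_Y^*M$ has a unique extension $\sigma(\xi)\in Q(Y)$ of least area. The map $\sigma$ is a homeomorphism $T^*M\to QN$, inverse to restriction.
\item For $Y\in M$ we have $E_Y(Q_YN)=\tN$. In particular, the Teichm\"uller disc of every non-zero $q\in QN$ lies in $\tN$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $q$ be an extension of $\xi\ne0$ of least area. If $\eta\in Q(Y)$ annihilates $T_YM$, then $0=\frac{d}{d\epsilon}\|q+\epsilon\eta\|\big|_{\epsilon=0}=\operatorname{Re}\langle\eta,b(q)\rangle$. Hence $q\in Q_YN$.

Conversely, let $0\ne q\in Q_YN$, and let $q'$ have the same restriction to $T_YM$. Then
\[
\|q\|=\langle q,b(q)\rangle=\langle q',b(q)\rangle\le\|q'\|.
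\]
Equality forces the meromorphic function $q'/q$ to be non-negative, hence constant, and so $q'=q$. Thus $\sigma$ is well defined and is inverse to restriction.

If $\xi_m\to\xi$, some extensions of the $\xi_m$ converge to $\sigma(\xi)$. So the $\sigma(\xi_m)$ are bounded, and each of their limit points is a least-area extension of $\xi$. Hence $\sigma$ is continuous.

(ii) Since $\tN$ is totally geodesic, $E_Y^{-1}(\tN)$ is invariant under real scaling and is contained in $Q_YN$. By (i), $Q_YN$ is homeomorphic to $\C^d$. By invariance of domain, $E_Y^{-1}(M)$ is a neighborhood of $0$ in $Q_YN$. Hence $E_Y^{-1}(\tN)=Q_YN$.
\end{proof}

\subsection{Holomorphicity}

\begin{prop}[\cite{BS,Ben24}]\label{prop:hol}
The map $\sigma$ is holomorphic, and is linear on each fiber.
\end{prop}

Let $\MF$ be the space of measured foliations, including $0$, and let $\iota$ be the intersection number, a continuous function. Let $\F(q)=|\operatorname{Re}\sqrt q|$ be the vertical foliation of $q$, so that $\F(-q)$ is the horizontal one. We need the following classical facts.

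\begin{enumerate}[(F1)]
\item The map $\F$ is continuous on the bundle of quadratic differentials over $\T_{g,n}$, and each $\F:Q(Y)\to\MF$ is a homeomorphism \cite{HM,Gar}. The pair $(\F(q),\F(-q))$ determines a non-zero $q$, together with its base point \cite{GM}.

\item Extremal length satisfies $\iota(F,G)^2\le\Ext_Z(F)\Ext_Z(G)$ \cite{GM,Min}. If $\|q\|=1$ and $Z=E_Y(\tau q)$ with $\tau\ge0$, then $\Ext_Z(\F(q))=e^{-2\tau}$.

\item For $q\neq0$ and almost every $\theta$, the foliation $F=\F(e^{i\theta}q)$ is uniquely ergodic and has no saddle connections \cite{KMS}. For such an $F$, every $G$ with $\iota(F,G)=0$ is a multiple of $F$ \cite{Ree,Mas82}.

\item A stratum of quadratic differentials has holomorphic period coordinates $x+iy$, with $x,y$ in a real vector space \cite{MS}. On a small convex box $A_0+iB_0$, one triangulation by saddle connections persists, so $\F(q)$ depends only on $x$ and $\F(-q)$ only on $y$. The shears $x\mapsto x+\epsilon y$ and $y\mapsto y+\epsilon x$ take a differential to one that generates the same Teichm\"uller disc.
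\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{prop:hol}]
\emph{Step 1: the set $L=\F(Q_YN)$ does not depend on $Y\in M$.}
Let $Y,Y'\in M$. Take $q\in Q_YN$ of unit area with $\F(q)$ as in (F3). By Lemma~\ref{lem:sigma}(ii), for each $\tau>0$ we can write $E_Y(\tau q)=E_{Y'}(\tau'q_\tau)$ with $\tau'\geq0$ and $q_\tau\in Q_{Y'}N$ of unit area. By (F2),
\[
\iota(\F(q),\F(q_\tau))\le e^{-\tau-\tau'}\le e^{-\tau}.
\]
A limit point $q'\in Q_{Y'}N$ of the $q_\tau$ as $\tau\to\infty$ therefore has $\iota(\F(q),\F(q'))=0$. So $\F(q)$ is a positive multiple of $\F(q')$, and lies in $\F(Q_{Y'}N)$. Multiples of such $q$ are dense in $Q_YN$ by (F3), and $\F(Q_{Y'}N)$ is closed by (F1). Hence $\F(Q_YN)\subset\F(Q_{Y'}N)$, and equality follows by symmetry.

\emph{Step 2: $QN$ is locally a product.}
The set $L$ is homeomorphic to $\C^d$. So $q\mapsto(\F(q),\F(-q))$ is a continuous injection of $QN\setminus0$ into $L\times L$, and both are topological manifolds of dimension $4d$. By invariance of domain, its image is open.

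Let $q_0\in QN\setminus 0$ have the largest possible number of distinct unmarked zeros. Nearby elements of $QN$ lie in the stratum of $q_0$, since no zero can split or leave a marked point. Take a box $A_0+iB_0$ around $q_0=x_0+iy_0$ as in (F4), whose projection to $\T_{g,n}$ misses the singular locus of $\tN$. Let $A\subset A_0$ and $B\subset B_0$ be the sets on which the vertical and the horizontal foliation, respectively, lie in $L$. If the box is small, then the openness just proved and the injectivity in (F1) give
\[
QN\cap(A_0+iB_0)=A+iB .
\]

\emph{Step 3: $\sigma$ is holomorphic near $\sigma^{-1}(q_0)$.}
By (F4) and Lemma~\ref{lem:sigma}(ii), if $x\in A$, $y\in B$ and $x+\epsilon y\in A_0$, then $x+\epsilon y\in A$. Apply this successively with $y$ running through a basis of $\operatorname{span}B$ contained in $B$. We find that $A$ contains a neighborhood of $x_0$ in $x_0+\operatorname{span}B$. Likewise $B$ contains a neighborhood of $y_0$ in $y_0+\operatorname{span}A$.

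The two spans are therefore a single subspace $H$, and $QN$ coincides near $q_0$ with the complex vector space $H+iH$. Restriction is a holomorphic homeomorphism from a neighborhood of $q_0$ in $H+iH$ to an open subset of $T^*M$. Its inverse $\sigma$ is then holomorphic.

\emph{Step 4: removal of singularities.}
The non-zero quadratic differentials with fewer distinct unmarked zeros than $q_0$ form a closed analytic set $\mathcal Z$ in the complement of the zero section. On the connected manifold $T^*M\setminus0$, the map $\sigma$ is continuous, and by Step 3 it is holomorphic off $\sigma^{-1}(\mathcal Z)$.

Let $f$ be one of the local defining functions of $\mathcal Z$. Then $f\circ\sigma$ is continuous, and is holomorphic wherever it is non-zero. By Rad\'o's theorem \cite{Nar}, such a function is holomorphic. So $\sigma^{-1}(\mathcal Z)$ is a proper analytic subset. By Riemann's extension theorem, $\sigma$ is holomorphic across it, and then across the zero section.

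Finally, $\sigma(c\xi)=c\sigma(\xi)$ for $c\in\C$, and a holomorphic map that is homogeneous of degree one is linear.
\end{proof}

\section{Limits of differentials in $QN$}\label{sec:limits}

Fix $N$, $V$ and a lift $\tV\subset\T$. For a chart $U$ as in Section~\ref{sec:hodge}, let $N_U\subset U^*$ be the preimage of $N$. Its closure $\overline N_U$ in $U$ is analytic, because $N$ is algebraic. Near a regular point, $N_U$ is an open subset of a lift of $N$. So $QN$ and $\sigma$ are defined over $N_U^{\reg}$, and the results of Section~\ref{sec:QN} apply to them.

\subsection{Families approaching the boundary}

\begin{lemma}\label{lem:arc}
A dense set of points $X\in\tV$ have the following properties.
\begin{enumerate}[(i)]
\item Near $X$, the set $\tV$ is smooth and equals the full preimage of $\partial N\cap\Delta_\Gamma$ in $\T$.
\item There are a chart $U$, a polydisc $\Omega$, and a holomorphic map $\varphi:\D\times\Omega\to U$ with $\varphi(0,0)=X$, such that $\varphi(0,\cdot)$ is a submersion to $\tV$ and $\varphi(z,w)\in N_U^{\reg}$ for $z\ne0$.
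\end{enumerate}
\end{lemma}

\begin{proof}
Property (i) holds on a dense open set. Any non-empty open subset of that set contains a connected manifold of the form $V_U=\overline N_U\cap U_0$.

Blow up $\overline N_U$ along $V_U$ and normalize. This gives a proper surjection $\nu:\widehat N\to\overline N_U$ for which $D=\nu^{-1}(V_U)$ is a hypersurface. Some irreducible component of $D$ maps onto $V_U$. The set $D'=\nu^{-1}(\overline N_U\setminus N_U^{\reg})$ is analytic, is nowhere dense, and contains $D$.

Normal spaces are smooth in codimension one. So near a general point of the chosen component, $\widehat N$ and $D$ are smooth, $D'=D$, and $\nu:D\to V_U$ is a submersion. Let $\varphi$ be the map $\nu$ in local coordinates $(z,w)$ with $D=\{z=0\}$.
\end{proof}

For the rest of this section, fix such $X$ and $\varphi$, and write $X(z)=\varphi(z,0)$. Each $t_l\circ\varphi$ vanishes exactly on $\{z=0\}$, so
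\begin{equation}\label{eq:t}
t_l\circ\varphi=z^{e_l}u_l(z,w),\qquad e_l\ge1,\quad u_l\text{ nowhere zero}.
\end{equation}

\begin{defn}
Let $W\subset Q(X)$ be the set of finite-area values $q(0)$ of holomorphic families $q(z)$ on $X(z)$ such that $q(z)\in QN$ for $z\neq0$.
\end{defn}

By Proposition~\ref{prop:hol}, $W$ is a linear subspace.

\subsection{Existence of limits}

\begin{prop}\label{prop:onto}
The restriction map $W\to T_X^*\tV$ is onto.
\end{prop}

\begin{proof}
Extend a given covector to a form $\xi=\sum c_p\,ds_p$ with constant coefficients, and let $\xi(z)$ be the corresponding differential on $X(z)$. We first check that $\|\xi(z)\|$ is bounded as $z\to0$. This is clear away from the nodes. On a collar $|t_l|<|\zeta|<1$ we have $\xi(z)=f\,(d\zeta/\zeta)^2$ with $f=O(|\zeta|+|t_l/\zeta|+|z|)$, because $\xi(0)$ has no double pole. By \eqref{eq:t}, the collar has area $O(1+|z|\log(1/|z|))$, which is bounded.

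For $z\ne0$, let $q(z)\in QN$ be the least-area differential that agrees with $\xi(z)$ on $T_{X(z)}N_U$. It is holomorphic in $z$ by Proposition~\ref{prop:hol}, and $\|q(z)\|\le\|\xi(z)\|$. Choose a small closed disc in the smooth part of each component of $X$. The area of the union of these discs defines a continuous norm on the bundle of (D1) near $X$. So $q(z)$ is a bounded section, and it extends holomorphically to $z=0$. By Fatou's lemma $q(0)$ has finite area, and hence $q(0)\in W$.

Now write
\[
\xi(z)-q(z)=\sum_p\alpha_p(z)\,ds_p+\sum_l\beta_l(z)\,\frac{dt_l}{t_l}.
\]
By (D1), $\beta_l(0)=0$ for all $l$. For $z\neq0$ this covector annihilates the partial derivatives of $\varphi$ in the $w$ directions at $(z,0)$. By \eqref{eq:t}, $dt_l/t_l$ stays bounded on these vectors. Letting $z\to0$, we see that $\xi(0)-q(0)$ annihilates their limits, which span $T_X\tV$.
\end{proof}

\subsection{Rotating the degeneration}

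\begin{prop}\label{prop:rotate}
Let $q\in W$ be non-zero, with support $S$.
\begin{enumerate}[(i)]
\item There is a holomorphic disc $\D\to\tV$ whose $j$-th coordinate, for each $j\in S$, is the Teichm\"uller disc of $q^j$.
\item The vector $b(q)$ lies in $T_X\tV$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $q(z)$ be a family as in the definition of $W$, with $q(0)=q$. For small $z\ne0$, the differential $q(z)$ is non-zero on the connected surface $X(z)$. So the family vanishes to some finite order $m_j$ along $X^j$. That is,
\[
q(z)=z^{m_j}\bigl(\psi^j+O(z)\bigr)
\]
locally uniformly on $X^j$ minus its nodes and marked points, where $\psi^j$ is holomorphic and not identically zero. We have $m_j=0$ exactly when $j\in S$, and in that case $\psi^j=q^j$. By Hurwitz's theorem each zero of $\psi^j$ is a limit of zeros of $q(z)$, so there are only finitely many.

Fix $\theta$, and let $z=re^{i\theta}$ with $r\to0$. Locally uniformly off a finite set, $b(q(z))$ converges to the Beltrami differential $\mu_\theta$ given by
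\[
\mu_\theta=e^{-im_j\theta}\,\overline{\psi^j}/|\psi^j|\quad\text{on }X^j .
\]
Let $\lambda\in\D$. By Lemma~\ref{lem:sigma}(ii), the surface $X(z)_{\lambda b(q(z))}$ lies in $N$. By Lemma~\ref{lem:beltrami}, $X_{\lambda\mu_\theta}$ therefore projects to a point of $\partial N\cap\Delta_\Gamma$. By Lemma~\ref{lem:arc}(i), the holomorphic disc $\lambda\mapsto X_{\lambda\mu_\theta}$ lies in $\tV$ for small $\lambda$, and hence for all $\lambda\in\D$. This proves (i).

It also shows that $\mu_\theta\in T_X\tV$ for every $\theta$. Since $T_X\tV$ is a vector space, it contains
\[
\frac1{2\pi}\int_0^{2\pi}\mu_\theta\,d\theta=b(q).\qedhere
\]
\end{proof}

\section{The boundary is totally geodesic}\label{sec:proof}

\subsection{Splitting the boundary}

Say that $S\subset\{1,\dots,k\}$ \emph{splits} $\tV$ if $\tV=\pi_S\tV\times\pi_{S^c}\tV$. Equivalently, a point of $\tV$ stays in $\tV$ when its $S$-coordinates are replaced by those of any other point of $\tV$. The sets that split $\tV$ are thus closed under complements and unions. Let $C_1,\dots,C_h$ be the minimal non-empty ones. They partition $\{1,\dots,k\}$, every set that splits $\tV$ is a union of some of them, and
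\[
\tV=\tV_1\times\dots\times\tV_h,\qquad\tV_a=\pi_{C_a}\tV .
\]
Each $\tV_a$ is a slice of $\tV$, so it is closed and analytic. It is irreducible because $\tV$ is.

Call $X\in\tV$ \emph{good} if it satisfies Lemma~\ref{lem:arc} and every projection $\pi_S|_{\tV}$ has constant rank near $X$. The rank condition holds on a dense open set, so good points are dense.

\begin{lemma}\label{lem:support}
If $X$ is good, then the support of every $q\in W$ splits $\tV$.
\end{lemma}

\begin{proof}
Let $T=T_X\tV$. By Proposition~\ref{prop:rotate}(ii), $b(W)\subset T$. In fact $b(W)$ spans $T$. Indeed, by Proposition~\ref{prop:onto} every covector on $T$ is the restriction of some $q'\in W$, and if it annihilates $b(W)$ then $\|q'\|=\langle q',b(q')\rangle=0$.

Let $S$ be the support of $q$, and let $q'\in W$. By dominated convergence, the following holds in $T_X\T$:
\[
\lim_{\epsilon\to0^+}b(q+\epsilon q')-b(q)=
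\begin{cases}0&\text{on }X^j,\ j\in S,\\ b(q')&\text{on }X^j,\ j\notin S.\end{cases}
\]
The left side lies in $T$. Since the vectors $b(q')$ span $T$, we get $T=\pi_ST\oplus\pi_{S^c}T$.

By the constant rank theorem, $\pi_S$ and $\pi_{S^c}$ map a small neighborhood of $X$ in $\tV$ onto submanifolds whose dimensions add up to $\dim\tV$. The neighborhood is therefore open in their product. So the holomorphic map
\[
\tV\times\tV\to\T,\qquad(Y,Y')\mapsto(\pi_SY,\pi_{S^c}Y')
\]
sends a neighborhood of $(X,X)$ into $\tV$. As $\tV\times\tV$ is irreducible, its whole image lies in $\tV$.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:struc}]
Let $X$ be good. Fix $a$, and put $X_a=\pi_{C_a}X$ and $W_a=\pi_{C_a}W$. The point $X_a$ is a regular point of $\tV_a$, and Proposition~\ref{prop:onto} gives $\dim W_a\ge\dim\tV_a$. By Lemma~\ref{lem:support},
\begin{equation}\label{eq:full}
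\text{every non-zero $q\in W_a$ has $q^j\neq0$ for all $j\in C_a$.}
\end{equation}
Define
\[
\Phi:W_a\to\T_{C_a},\qquad\Phi(q)=(X_a)_{\tanh(\|q\|)\,b(q)} .
\]
For $q\neq0$, the $j$-th coordinate of $\Phi(q)$ is $E_{X^j}(\|q\|\,q^j/\|q^j\|)$, which is at distance $\|q\|$ from $X^j$. So $\Phi$ is continuous and proper, and it takes real lines through $0$ to single-speed geodesics. By Proposition~\ref{prop:rotate}(i), its image lies in $\tV_a$.

The map $\Phi$ is also injective. Suppose $\Phi(q)=\Phi(q')$, and pick $j\in C_a$. Then $\|q\|=\|q'\|$, and $(q')^j=cq^j$ for some $c>0$. By \eqref{eq:full}, $q'-cq=0$, and so $q'=q$.

Now $\Phi^{-1}(\tV_a^{\reg})$ is an open subset of $W_a$ containing $0$. By invariance of domain, $\dim W_a=\dim\tV_a$ and $\Phi(W_a)\cap\tV_a^{\reg}$ is open in $\tV_a^{\reg}$. The set $\Phi(W_a)$ is closed, and $\tV_a^{\reg}$ is connected and dense in $\tV_a$. Hence $\Phi(W_a)=\tV_a$.

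So every point of $\tV_a$ is joined to $X_a$ by a single-speed geodesic lying entirely in $\tV_a$. The points $X_a$ coming from good $X$ are dense in the closed set $\tV_a$, and geodesics depend continuously on pairs of points. The same conclusion therefore holds for any two points of $\tV_a$.

Finally, the image of $\tV$ in the product cover is an irreducible component of the preimage of $V$, and it is the product of the images $V_a$ of the $\tV_a$. Each $V_a$ is a slice of this component, so it is a subvariety, and $\tV_a$ is a lift of it. If $V_a$ were not prime, its lifts would be products, contradicting the minimality of $C_a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Y,Y'$ be distinct points of a lift $\tV$ of $V$. By Theorem~\ref{thm:struc}, each $\tV_a$ contains a geodesic, possibly constant, that passes through $\pi_{C_a}Y$ at time $0$ and through $\pi_{C_a}Y'$ at time $1$. Together these form a geodesic through $Y$ and $Y'$ that lies in $\tV_1\times\dots\times\tV_h=\tV$.
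\end{proof}

\end{document}
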